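# Coxeter complexes and $g$-fans as iterated edge subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetyei proved that the type $B$ Coxeter complex arises from the suspension of the type $A$ Coxeter complex by subdividing edges. We prove that every finite Coxeter complex arises by iterated edge subdivisions from the suspension of the Coxeter complex of each of its maximal parabolic subgroups. If there is no component of type $H_4$, one may start from any Coxeter complex obtained by lowering labels in the diagram. The main tool is a theorem about algebras: the $g$-fan of a $\tau$-tilting finite algebra $A$ over an algebraically closed field is an iterated edge subdivision of the $g$-fan of $A/I$, for every ideal $I$ in the radical. It follows that these fans satisfy the conjectures of Gal and of Nevo and Petersen.

## Introduction

A *Tchebyshev triangulation* of a simplicial complex is produced by performing one stellar subdivision at each of its edges, in some order. Hetyei [15] showed that passing from a poset to its poset of intervals has this effect on order complexes. He deduced the statement that motivated his paper: the Coxeter complex of type $B_n$ is a Tchebyshev triangulation of the suspension of the Coxeter complex of type $A_{n-1}$. This suspension is itself a Coxeter complex, and its diagram is obtained from that of $B_n$ by lowering the label $4$ to $2$.

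We extend this relation from the pair $(B_n,A_{n-1})$ to every finite Coxeter group and every maximal parabolic subgroup. For all Weyl groups, and more generally whenever no component has type $H_4$, we extend it to every way of lowering the labels (Theorem 3.1). We allow new edges to be subdivided again and old edges to be left alone. Counting facets shows that this freedom is needed in all other irreducible types. In type $B$ our result gives back Hetyei's statement in its exact form (Remark 3.3).

Lutz and Nevo [17] showed that PL homeomorphic flag complexes are connected by edge subdivisions and their inverses, so the issue here is to avoid the inverses. This was known to be possible, starting from a crosspolytope, for the duals of flag nestohedra, which include the type $A$ permutohedra (Volodin [23]), and for the duals of generalized associahedra (Gorsky [14]). The closest result on pairs of Coxeter groups is due to Reading [21]. He proved that after lowering labels, the new Coxeter fan is combinatorially equivalent to a coarsening of the old one. Outside type $H_4$, our theorem supplies such a refinement that factors into edge subdivisions.

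For Weyl groups the proof uses representation theory. The Coxeter fan is the $g$-fan of a preprojective algebra, and we prove a factorization theorem for the $g$-fan of an arbitrary $\tau$-tilting finite algebra (Theorem 2.4). The rank two $g$-fans were studied in [5]. Our method adapts the reduction of matrix problems, as developed by Drozd [10] and Crawley-Boevey [7]. The new step is to perform the reduction along the faces of a fan, where each edge reduction becomes an edge subdivision. As a by-product we answer, over algebraically closed fields, the question of Aoki, Higashitani, Iyama, Kase and Mizuno [4] whether the $h$-polynomial of a finite $g$-fan is $\gamma$-nonnegative.

Section 1 collects the results we quote. The factorization theorem is proved in Section 2 and applied to Coxeter complexes in Section 3. Section 4 gives explicit constructions for $H_3$ and $H_4$, and Section 5 contains the consequences for face numbers.

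## 1. Preliminaries

### 1.1. Edge subdivisions and Coxeter complexes

To *subdivide* an edge $\{p,q\}$ of a simplicial complex, we add a vertex $w$ and replace each facet $\sigma\supseteq\{p,q\}$ with the two facets $(\sigma-\{p\})\cup\{w\}$ and $(\sigma-\{q\})\cup\{w\}$. We write $\triangle'\preceq\triangle$ if $\triangle$ is isomorphic to the result of a finite sequence of edge subdivisions of $\triangle'$. This relation is transitive and is preserved by joining both sides with a fixed complex.

An edge subdivision of a flag complex is flag. In its graph the edge $\{p,q\}$ is deleted, and $w$ is joined to $p$, to $q$ and to their common neighbors. For a simplicial fan with chosen ray generators, an edge subdivision is realized by placing $w$ at the sum of the generators of $p$ and $q$.

For a finite Coxeter system $(W,S)$, let $m(s,t)$ be the order of $st$. The reflecting hyperplanes cut out the *Coxeter fan*. Its underlying simplicial complex is the *Coxeter complex* $\triangle(W)$, which is dual to the $W$-permutohedron. The subgroup generated by $J\subseteq S$ is denoted $W_J$. We have $\triangle(W_1\times W_2)=\triangle(W_1)*\triangle(W_2)$. Thus $\triangle(W\times A_1)$ is the suspension of $\triangle(W)$, and $\triangle(A_1^n)$ is the boundary of the $n$-dimensional crosspolytope.

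### 1.2. Two-term complexes and $g$-fans

Let $k$ be an algebraically closed field. Let $A$ be a basic finite-dimensional $k$-algebra with indecomposable projective right modules $P_1,\ldots,P_n$.

A *two-term complex* $X$ is a homomorphism $d_X:X^-\to X^+$ of finitely generated projective modules. Its *$g$-vector* is $g(X)=[X^+]-[X^-]\in\mathbb Z^n$, written in the basis $[P_1],\ldots,[P_n]$. Put
$$F(X,Y)=\operatorname{Hom}(X^-,Y^-)\oplus\operatorname{Hom}(X^+,Y^+),\qquad E(X,Y)=\operatorname{Hom}(X^-,Y^+).$$
We regard the elements of both spaces as maps $X^-\oplus X^+\to Y^-\oplus Y^+$, and define
$$\partial:F(X,Y)\to E(X,Y),\qquad \partial f=d_Yf-fd_X.$$
The Leibniz rule $\partial(ff')=(\partial f)f'+f(\partial f')$ holds. The kernel of $\partial$ consists of the chain maps, and its cokernel is $\operatorname{Hom}(X,Y[1])$ in the homotopy category.

The complex $X$ is *rigid* (or *presilting*) if $\partial F(X,X)=E(X,X)$. Indecomposability always refers to the homotopy category. In particular, $X$ is indecomposable if $g(X)\ne0$ and every chain endomorphism of $X$ is a scalar plus a nilpotent map. The algebra $A$ is *$\tau$-tilting finite* if it has finitely many indecomposable rigid complexes up to homotopy equivalence.

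**Theorem 1.1** ([1, 8]; see also [4, Proposition 4.2]). *Associate to each rigid complex the cone spanned by the $g$-vectors of its indecomposable summands. These cones form a simplicial fan $\Sigma(A)$, the $g$-fan, and the generators of each cone are part of a basis of $\mathbb Z^n$. If $A$ is $\tau$-tilting finite then $\Sigma(A)$ is complete. Every rigid complex is homotopy equivalent to one whose two terms have no common nonzero summand.*

We denote the underlying simplicial complex of $\Sigma(A)$ by $\triangle(A)$.

**Corollary 1.2.** *If $A$ is $\tau$-tilting finite, then for any finitely generated projective modules $X^-$ and $X^+$, some map $X^-\to X^+$ is a rigid complex.*

*Proof.* By Theorem 1.1 there is a rigid $Z$ with $g(Z)=[X^+]-[X^-]$ whose terms have no common summand. Then $X^\pm\cong Z^\pm\oplus P$ for a projective $P$. Take the direct sum of $Z$ and the identity map of $P$. ∎

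**Theorem 1.3** (Eisele, Janssens and Raedschelders [11]). *If $I$ is generated by central elements of $A$ lying in $\operatorname{rad}A$, then $\Sigma(A/I)=\Sigma(A)$.*

### 1.3. Preprojective algebras

Let $C=(c_{ij})$ be a Cartan matrix of finite type, not necessarily connected. Let $D=\operatorname{diag}(\delta_1,\ldots,\delta_n)$ have positive integer entries and make $DC$ symmetric.

The *generalized preprojective algebra* $\Pi(C,D)$ of Geiss, Leclerc and Schröer [13] is given by a quiver with a loop $\varepsilon_i$ at each vertex $i$ and an arrow $a_{ij}:j\to i$ whenever $c_{ij}<0$. The relations are
$$\varepsilon_i^{\delta_i}=0,\qquad \varepsilon_i^{|c_{ji}|}a_{ij}=a_{ij}\varepsilon_j^{|c_{ij}|},\qquad \sum_{j:\,c_{ij}<0}\ \sum_{l=0}^{|c_{ji}|-1}\operatorname{sgn}(j-i)\,\varepsilon_i^{\,l}a_{ij}a_{ji}\varepsilon_i^{|c_{ji}|-1-l}=0.\tag{1.1}$$
This algebra is basic and finite-dimensional, and the arrows and loops generate its radical.

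**Theorem 1.4** (Mizuno [18] in the classical simply laced case; Murakami [19, Theorem 3.19]; see also [4]). *Identify $[P_1],\ldots,[P_n]$ with the fundamental weights. Then $\Sigma(\Pi(C,D))$ is the Coxeter fan of the Weyl group of $C$. In particular, $\Pi(C,D)$ is $\tau$-tilting finite.*

## 2. The $g$-fan as an iterated edge subdivision

Throughout this section $A$ is $\tau$-tilting finite. We build $\Sigma(A)$ one ray at a time. The rays of each intermediate fan carry complexes that need not be rigid, and a bimodule records the extensions that remain to be treated.

Given a finite family $(X_v)_{v\in V}$ of two-term complexes with direct sum $X$, write $F=F(X,X)$ and $E=E(X,X)$. Then $F$ is an algebra and $E$ is an $F$-bimodule. Let $1_v\in F$ be the identity of $X_v$. For a subspace $L$ of $F$ or $E$, write $L(u,v)=1_vL1_u$.

**Definition 2.1.** A *state* consists of such a family, a simplicial complex $K$ on $V$, a subalgebra $R\subseteq F$ and a subspace $M\subseteq E$, subject to the following conditions.

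- **(S0)** The vectors $g(X_v)$ realize $K$ as a complete simplicial fan in $\mathbb R^n$.
- **(S1)** $R=\bigoplus_{v\in V}k1_v\oplus\mathfrak r$, where $\mathfrak r$ is a nilpotent ideal of $R$.
- **(S2)** $M$ is an $R$-subbimodule of $E$, and $\partial R\subseteq M$.
- **(S3)** Whenever $\{u,v\}\in K$, including the case $u=v$, the map $\partial$ induces a bijection $F(u,v)/R(u,v)\to E(u,v)/M(u,v)$.

The *initial state* consists of the $2n$ complexes $0\to P_i$ and $P_i\to0$, the fan of coordinate orthants, $R=F$ and $M=E$. Here (S1) holds because $A$ is basic.

The first lemma uses a general position argument of the kind familiar from [9].

**Lemma 2.2.** *In any state, the following hold for each $v\in V$.*

1. *The vector $g(X_v)$ spans a ray of $\Sigma(A)$.*
2. *There is an $m\in M(v,v)$ such that $r\mapsto\partial r+mr-rm$ maps $R(v,v)$ onto $M(v,v)$.*

*Proof.* Write $d$ for the differential of $X_v$. For $m\in M(v,v)$, let $Y_m$ be the complex with the same terms and with differential $d+m$. Its operator is $\partial_mf=\partial f+mf-fm$. By (S2), $\partial_m$ induces a map
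$$F(v,v)/R(v,v)\longrightarrow E(v,v)/M(v,v).\tag{2.1}$$
By (S3) this map is bijective for $m=0$, and hence for all $m$ in a nonempty Zariski open set.

Let $G$ be the group of units of $F(v,v)$, and consider the morphism
$$\mu:G\times M(v,v)\to E(v,v),\qquad \mu(h,m)=h(d+m)h^{-1}.$$
Its derivative at $(1,0)$ is $(f,m)\mapsto m-\partial f$, which is surjective by (S3). Hence $\mu$ is dominant. The rigid differentials form a $G$-invariant open subset of $E(v,v)$, which is nonempty by Corollary 1.2. So the image of $\mu$ meets this subset, and $Y_m$ is rigid for all $m$ in a nonempty open set.

Choose $m$ in both open sets. Each $y\in M(v,v)$ equals $\partial_mf$ for some $f\in F(v,v)$, and the injectivity of (2.1) forces $f\in R(v,v)$. This proves (2).

For $y=0$ the same reasoning shows that all chain endomorphisms of $Y_m$ lie in $R(v,v)$. By (S1) each of them is a scalar plus a nilpotent map. Thus $Y_m$ is rigid and indecomposable, which proves (1). ∎

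**Proposition 2.3.** *Consider a state with $M\neq0$, and let $N$ be a maximal proper $R$-subbimodule of $M$. Then there is a state of one of the following two kinds.*

- **(a)** *The family and $K$ are unchanged, and $M$ is replaced by $N$.*
- **(b)** *An edge $\{p,q\}$ of $K$ is subdivided by a vertex $w$. The old complexes are unchanged, and $X_w$ has the terms $X_p^\pm\oplus X_q^\pm$. The new bimodule consists of all block matrices with entries in $N$.*

*Proof.* The bimodule $M/N$ is simple, so the nilpotent ideal $\mathfrak r$ annihilates it on both sides. By (S1) it is therefore one-dimensional. Thus there are $p,q\in V$ and $a\in M(p,q)$ with
$$M=N\oplus ka,\qquad \mathfrak rM+M\mathfrak r\subseteq N,\tag{2.2}$$
and $M(u,v)=N(u,v)$ for $(u,v)\ne(p,q)$.

**Case 1:** $\{p,q\}\notin K$ or $\partial R\not\subseteq N$.

Replace $(R,M)$ with $(R',N)$, where $R'=\{r\in R:\partial r\in N\}$. By the Leibniz rule $R'$ is a subalgebra. It contains every $1_v$, so (S1) holds with the ideal $\mathfrak r\cap R'$. Conditions (S0) and (S2) are clear.

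Only the $(p,q)$ components have changed, so (S3) needs checking only when $\{p,q\}\in K$. In that case $\partial R\not\subseteq N$. Hence the injection $R(p,q)/R'(p,q)\to M(p,q)/N(p,q)$ induced by $\partial$ is nonzero, and so it is bijective. Together with the old condition (S3), this gives the new one.

**Case 2:** $\{p,q\}\in K$ and $\partial R\subseteq N$.

We first show that $p\neq q$. If $p=q$, then (S1) and (2.2) give $mr-rm\in N$ for all $m\in M(p,p)$ and $r\in R(p,p)$. Since also $\partial r\in N$, this contradicts Lemma 2.2(2).

Let $K'$ be the subdivision of $K$ at $\{p,q\}$, with new vertex $w$. Set $X_w^\pm=X_p^\pm\oplus X_q^\pm$. Then $g(X_w)=g(X_p)+g(X_q)$, so (S0) holds. Denote the inclusions by $\iota_p,\iota_q$ and the projections by $\pi_p,\pi_q$, and put $b=\iota_qa\pi_p$. We give $X_w$ the differential
$$(d_{X_p}\oplus d_{X_q})+tb,$$
where the scalar $t\neq0$ is chosen below.

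Maps between members of the enlarged family are block matrices whose entries are maps between members of the old family. Let $\widetilde F,\widetilde E,\widetilde R,\widetilde{\mathfrak r},\widetilde M,\widetilde N$ be the spaces of such matrices with entries in $F,E,R,\mathfrak r,M,N$, respectively. Then $\widetilde{\mathfrak r}$ is a nilpotent ideal of the algebra $\widetilde R$, and $\widetilde M$ and $\widetilde N$ are $\widetilde R$-bimodules. The operator of the enlarged family is
$$\partial_tf=\partial_0f+t(bf-fb),$$
where $\partial_0$ applies $\partial$ to each entry. It maps $\widetilde R$ into $\widetilde M$, so it induces maps
$$\widetilde F(u,v)/\widetilde R(u,v)\longrightarrow\widetilde E(u,v)/\widetilde M(u,v).\tag{2.3}$$

If $\{u,v\}\in K'$, then replacing $w$ with $p$ and $q$ turns $\{u,v\}$ into a face of $K$. So for $t=0$ the map (2.3) is a direct sum of bijections from (S3). Its determinant is therefore a nonzero polynomial in $t$. Since $k$ is infinite, we may fix $t\neq0$ such that (2.3) is bijective for all $\{u,v\}\in K'$. Define
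$$R'=\{r\in\widetilde R:\partial_tr\in\widetilde N\},\qquad M'=\widetilde N.$$
By the Leibniz rule $R'$ is a subalgebra, and (S2) holds.

It remains to verify (S1) and (S3). Since $\partial R\subseteq N$, we have $\partial_tr\equiv t(br-rb)\pmod{\widetilde N}$ for $r\in\widetilde R$. By (2.2) this vanishes for $r\in\widetilde{\mathfrak r}$. A basis of $\widetilde R$ modulo $\widetilde{\mathfrak r}$, with the corresponding values, is as follows.

| $r$ | $1_v\ (v\in V\cup\{w\})$ | $\iota_q$ | $\pi_p$ | $\iota_p$ | $\pi_q$ | $\iota_p\pi_p$ |
|---|---|---|---|---|---|---|
| $br-rb$ | $0$ | $0$ | $0$ | $\iota_qa$ | $-a\pi_p$ | $b$ |

The space $\widetilde M/\widetilde N$ has the basis $a,\ \iota_qa,\ a\pi_p,\ b$. These elements lie in the components $(p,q)$, $(p,w)$, $(w,q)$, $(w,w)$, respectively. Hence
$$R'=\bigoplus_{v\in V\cup\{w\}}k1_v\oplus\mathfrak r',\qquad\text{where}\quad\mathfrak r'=\widetilde{\mathfrak r}\oplus k\iota_q\oplus k\pi_p.$$
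Every product of two elements of $\{\iota_q,\pi_p\}$ is zero. So $\mathfrak r'$ is an ideal of $R'$ whose square lies in $\widetilde{\mathfrak r}$, and (S1) follows.

The table also shows that the injection
$$\widetilde R(u,v)/R'(u,v)\longrightarrow\widetilde M(u,v)/\widetilde N(u,v)$$
induced by $\partial_t$ is surjective unless $(u,v)=(p,q)$. But $\{p,q\}$ is exactly the edge that the subdivision removed. Combining this with the bijectivity of (2.3), we obtain (S3) for $K'$. ∎

**Theorem 2.4.** *Let $A$ be a basic $\tau$-tilting finite algebra over an algebraically closed field, and let $I\subseteq\operatorname{rad}A$ be an ideal. Then there is a sequence of edge subdivisions of fans that starts at the fan of coordinate orthants, passes through $\Sigma(A/I)$ and ends at $\Sigma(A)$.*

*Proof.* For a state, let $E_I\subseteq E$ consist of the maps with image in $X^+I$. This is an $F$-subbimodule, and $E_I\subseteq M$ in the initial state.

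As long as $M\neq E_I$, apply Proposition 2.3 with some $N\supseteq E_I$. Membership in $E_I$ is tested entry by entry, so the inclusion $E_I\subseteq M$ persists. By Lemma 2.2(1), each step of kind (b) adds a new ray of the finite fan $\Sigma(A)$, so there are finitely many such steps. Each step of kind (a) lowers $\dim M$. Hence we reach a state with $M=E_I$.

We claim that the fan of this state is $\Sigma(A/I)$. Put $\overline X_v=X_v\otimes_AA/I$. This complex has the same $g$-vector as $X_v$. Since the terms are projective, $F(u,v)$ maps onto $F(\overline X_u,\overline X_v)$, and
$$E(\overline X_u,\overline X_v)=E(u,v)/E_I(u,v)=E(u,v)/M(u,v).$$
The surjectivity in (S3) now shows that $\bigoplus_{v\in\sigma}\overline X_v$ is rigid for every face $\sigma\in K$.

A chain endomorphism of $\overline X_v$ lifts to some $f\in F(v,v)$ with $\partial f\in M$. The injectivity in (S3) gives $f\in R(v,v)$, so $f$ is a scalar plus a nilpotent map. Thus $\overline X_v$ is indecomposable. It follows that every cone of our fan is a cone of $\Sigma(A/I)$. Our fan is complete, so the claim holds.

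Finally, continue from this state with the zero ideal in place of $I$. By the same argument the process ends at $\Sigma(A)$. ∎

## 3. Coxeter complexes as iterated edge subdivisions

We can now state the main result.

**Theorem 3.1.** *Let $(W,S)$ be a finite Coxeter system.*

1. *For every $s\in S$, the complex $\triangle(W)$ is obtained from the suspension of $\triangle(W_{S-\{s\}})$ by a sequence of edge subdivisions.*
2. *Suppose that $W$ has no component of type $H_4$. Then $\triangle(W')\preceq\triangle(W)$ for every Coxeter system $(W',S)$ satisfying $m'(s,t)\le m(s,t)$ for all $s,t\in S$.*

We treat Weyl groups first.

**Proposition 3.2.** *Let $W$ be an irreducible Weyl group. If the diagram of $W'$ is obtained from that of $W$ by erasing an edge, or by lowering a label $4$ to $3$, then $\triangle(W')\preceq\triangle(W)$.*

*Proof.* Let $C$ be a Cartan matrix for $W$, with symmetrizer $D$. To erase the edge $\{i,j\}$, replace $c_{ij}$ and $c_{ji}$ with $0$ and call the result $C'$. By (1.1),
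$$\Pi(C,D)/(a_{ij},a_{ji})=\Pi(C',D).$$
So Theorems 1.4 and 2.4 apply.

If a label $4$ occurs, the diagram is a path $1,2,\ldots,n$, and lowering this label gives type $A_n$. Let $G_n$ be the algebra with arrows $a_{i,i+1}$ and $a_{i+1,i}$, no loops, and the relations $a_{ij}a_{ji}=0$. By (1.1), $G_n$ is the quotient of $\Pi(C,D)$ by all loops and all products $a_{ij}a_{ji}$. Theorems 1.4 and 2.4 give $\triangle(G_n)\preceq\triangle(W)$.

It remains to identify $\triangle(G_n)$. Consider the preprojective algebra of type $A_n$, with $D$ the identity matrix. There the product $z_i=a_{ij}a_{ji}$ does not depend on the choice of the neighbor $j$ of $i$. The element $z=\sum_iz_i$ satisfies $za_{ij}=a_{ij}a_{ji}a_{ij}=a_{ij}z$, so it is central. It lies in the radical, and the quotient by $z$ is $G_n$. By Theorems 1.3 and 1.4, $\triangle(G_n)$ is the Coxeter complex of type $A_n$. ∎

*Proof of Theorem 3.1.* We use the three relations
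$$\triangle(I_2(5)\times A_1)\preceq\triangle(H_3),\qquad\triangle(B_3)\preceq\triangle(H_3),\qquad\triangle(H_3\times A_1)\preceq\triangle(H_4),\tag{3.1}$$
which are proved directly in Section 4.

We begin with (2). Lowering a label preserves finiteness and creates no component of type $H_4$. So it suffices to lower a single label by one, and by taking joins we may assume that $W$ is irreducible. In rank two we pass from a $(2m-2)$-gon to a $2m$-gon, which takes two edge subdivisions. In higher rank, either $W$ is a Weyl group and Proposition 3.2 applies, or $W=H_3$ and one of the first two relations in (3.1) applies.

In (1) we may again assume that $W$ is irreducible. If $W\ne H_4$, apply (2) with all labels at $s$ lowered to $2$. The maximal parabolic subgroups of $H_4$ have types $H_3$, $A_3$, $A_2\times A_1$ and $I_2(5)\times A_1$. Each of them satisfies $\triangle(W_{S-\{s\}})\preceq\triangle(H_3)$ by (2). Now take suspensions and use the last relation in (3.1). ∎

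**Remark 3.3.** Let us recover Hetyei's statement that, for the pair $(B_n,A_{n-1})$, one may subdivide each original edge once and nothing else. This is clear for $n=2$, so let $n\geq3$.

Erase the edge of $D_n$ at the simple root $x_{n-1}+x_n$. By the proof of Proposition 3.2, edge subdivisions of fans lead from the fan of the hyperplanes $x_i=x_j$ and $x_{n-1}+x_n=0$ to the Coxeter fan of $D_n$. Restrict them to the cone $x_{n-1}\ge x_1\ge\cdots\ge x_{n-2}\ge x_n$ and rename the coordinates. We obtain a sequence of subdivisions of the cone $x_1\ge\cdots\ge x_n$, which is initially cut in two by $x_1+x_n=0$. Perform each step in all $n!$ images of this cone under permutations of the coordinates.

The starting fan now has the rays $v_X=\frac12(\mathbf 1_X-\mathbf 1_{X^c})$ for $X\subseteq[n]$. Its cones correspond to the chains of subsets that do not contain both $\emptyset$ and $[n]$, so it is the suspension of $\triangle(A_{n-1})$. The additional rays of the $D_n$ fan are the vectors $v_X+v_Y$ with $X\subset Y$ and $2\le|Y-X|<n$. Subdividing also the edges $\{v_X,v_Y\}$ with $X\subset Y$ and $|Y-X|=1$ yields the $B_n$ fan. Exactly one ray has been added inside each original edge, and no other ray has been added. So the result is a Tchebyshev triangulation.

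In rank $n$, a Tchebyshev triangulation multiplies the number of facets by $2^{n-1}$. This stricter form of Theorem 3.1(1) therefore requires $[W:W_{S-\{s\}}]=2^n$. Among irreducible groups of rank at least two, this index occurs only for the pair $(B_n,A_{n-1})$.

## 4. The special cases $H_3$ and $H_4$

We prove (3.1) by undoing edge subdivisions in a fundamental domain.

Fix $J\subset S$, and let $B$ be the part of $\triangle(W)$ lying in the closed fundamental chamber of $W_J$. The *support* of a vertex $v$ of $B$ is the set $\operatorname{supp}v$ of generators in $J$ that do not fix $v$. Then $\triangle(W)$ is the *unfolding* of $B$, by which we mean the complex with the faces
$$\{(v,\,xW_{J-\operatorname{supp}v}):v\in\sigma\},\qquad\sigma\in B,\ x\in W_J.$$
The same formula defines the unfolding of any complex whose vertices are assigned subsets of $J$ as supports.

In a graph with supports, the *move* $v(u,u')$ deletes the vertex $v$ and joins $u$ to $u'$. We call the move *admissible* if

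- $u$ and $u'$ are distinct and not adjacent;
- the neighbors of $v$ are exactly $u$, $u'$ and the common neighbors of $u$ and $u'$ other than $v$;
- $\operatorname{supp}v=\operatorname{supp}u\cup\operatorname{supp}u'$.

**Lemma 4.1.** *Let $B$ and $B'$ be flag complexes with supports. If admissible moves turn the graph of $B$ into the graph of $B'$, then the unfolding of $B$ is obtained from the unfolding of $B'$ by edge subdivisions.*

*Proof.* Passing to the clique complexes of the intermediate graphs, we may assume that there is a single move $v(u,u')$. The first two conditions say that $B$ is the subdivision of $B'$ at $\{u,u'\}$. In the unfolding of $B'$, the edges above $\{u,u'\}$ are indexed by the cosets of
$$W_{J-\operatorname{supp}u}\cap W_{J-\operatorname{supp}u'}=W_{J-\operatorname{supp}v},$$
and no face contains two of them. Subdividing these edges one after another gives the unfolding of $B$. ∎

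In each case below, $\triangle(W)$ is the barycentric subdivision of the boundary of a regular simplicial polytope, and $W_J$ fixes an axis. We number the layers of vertices along this axis. The *type* of a face is the multiset of the layers of its vertices, written as a word. In each case the faces of a given type form a single $W_J$-orbit. Hence $B$ is the order complex of the set of types, ordered by inclusion of multisets. In particular $B$ is flag.

**Proposition 4.2.** *We have $\triangle(I_2(5)\times A_1)\preceq\triangle(H_3)$ and $\triangle(B_3)\preceq\triangle(H_3)$.*

*Proof.* Write $J=\{\alpha,\beta\}$ in both cases.

Along a fivefold axis, the triangles of the icosahedron have the types $122,223,233,334$. The supports are

- $\emptyset$ for $1,4$;
- $\{\alpha\}$ for $2,12,33,233,334$;
- $\{\beta\}$ for $3,22,34,122,223$;
- $\{\alpha,\beta\}$ for $23$.

The moves
$$12(1,2),\ 122(1,22),\ 22(1,223),\ 23(2,3),\ 223(1,3),\ 34(3,4),\ 334(4,33),\ 33(4,233),\ 233(2,4)$$
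are admissible in this order. They leave the edge $\{2,3\}$ suspended by $1$ and $4$, which unfolds to $\triangle(I_2(5)\times A_1)$.

Along a threefold axis, the triangles have the types $111,112,123,234,344,444$. The supports are

- $\emptyset$ for $111,444$;
- $\{\alpha\}$ for $1,3,13,44,344$;
- $\{\beta\}$ for $2,4,11,24,112$;
- $\{\alpha,\beta\}$ for $12,23,34,123,234$.

The moves
$$12(1,2),\ 112(11,2),\ 13(1,3),\ 123(1,23),\ 34(3,4),\ 344(3,44),\ 24(2,4),\ 234(4,23)$$
are admissible in this order. The octahedron has two layers $x,y$ along a threefold axis, and its triangles have the types $xxx,xxy,xyy,yyy$. The assignment
$$(111,\,1,\,11,\,2,\,23,\,3,\,44,\,4,\,444)\mapsto(xxx,\,x,\,xx,\,xxy,\,xy,\,xyy,\,yy,\,y,\,yyy)$$
is a support-preserving isomorphism from the remaining graph to the graph of types of the octahedron. So the remaining complex unfolds to $\triangle(B_3)$. ∎

**Proposition 4.3.** *We have $\triangle(H_3\times A_1)\preceq\triangle(H_4)$.*

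*Proof.* Along an axis through a vertex, the $600$-cell has nine layers, of sizes $1,12,20,12,30,12,20,12,1$; see [6]. Project along the axis. The layers $2,4,6,8$ go to the rays through the vertices of an icosahedron. The layers $3,7$ go to the rays through the centers of its triangles, and layer $5$ goes to the rays through the midpoints of its edges.

Up to the symmetry $i\mapsto10-i$, the edges of the $600$-cell are as follows.

- The vertex in layer $1$ is joined to all of layer $2$.
- Edges of the types $23,24,34,35,45,46$ correspond to pairs of equal or incident faces of the icosahedron.
- Edges of the types $22$, $33$, $55$ correspond, respectively, to two vertices on an edge, two triangles sharing an edge, and two edges of a triangle.

It follows that each type is a single $H_3$-orbit, and that the tetrahedra have the types
$$1222,\ 2223,\ 2233,\ 2334,\ 3345,\ 3455,\ 3555,\ 4556$$
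and their mirror images.

The barycenter of a face projects into the relative interior of the cone over some flag of the icosahedron. Its support records whether this flag contains a vertex ($\mathsf V$), an edge ($\mathsf E$) or a triangle ($\mathsf F$). Mirror images have equal supports.

| support | types |
|---|---|
| $\emptyset$ | 1 |
| $\mathsf V$ | 2, 4, 12, 24, 46 |
| $\mathsf E$ | 5, 22, 33, 122, 335, 2233 |
| $\mathsf F$ | 3, 222, 555, 1222, 2223, 3555 |
| $\mathsf{VE}$ | 45, 233, 334, 456, 2334, 3345 |
| $\mathsf{VF}$ | 23, 34, 55, 234, 355, 455, 3455, 4556 |
| $\mathsf{EF}$ | 35, 223 |
| $\mathsf{VEF}$ | 345 |

Perform the following moves in order. Next to each move $v(u,u')$ we list the neighbors of $v$ other than $u$ and $u'$ at that moment. In every row these are exactly the common neighbors of $u$ and $u'$ other than $v$. The support condition is read off from the previous table.

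| | move | other neighbors | | move | other neighbors |
|---|---|---|---|---|---|
| 1. | 12(1, 2) | 122, 1222 | 14. | 2334(24, 33) | 2, 3, 4 |
| 2. | 122(1, 22) | 2, 1222 | 15. | 2(1, 24) | 3, 33 |
| 3. | 1222(1, 222) | 2, 22 | 16. | 24(1, 4) | 3, 33 |
| 4. | 222(1, 2223) | 2, 22 | 17. | 35(3, 5) | 335, 345, 355, 3345, 3455, 3555 |
| 5. | 223(2223, 2233) | 2, 3, 22, 23 | 18. | 335(5, 33) | 3, 3345 |
| 6. | 22(1, 2233) | 2, 2223 | 19. | 345(3, 45) | 4, 5, 3345, 3455 |
| 7. | 23(2, 3) | 233, 234, 2223, 2233, 2334 | 20. | 3345(33, 45) | 3, 4, 5 |
| 8. | 2223(1, 3) | 2, 2233 | 21. | 45(4, 5) | 3, 33, 455, 456, 3455, 4556 |
| 9. | 233(2, 33) | 3, 2233, 2334 | 22. | 33(1, 5) | 3, 4 |
| 10. | 2233(1, 33) | 2, 3 | 23. | 355(3, 55) | 5, 3455, 3555 |
| 11. | 34(3, 4) | 234, 334, 345, 2334, 3345, 3455 | 24. | 3555(3, 555) | 5, 55 |
| 12. | 234(3, 24) | 2, 4, 2334 | 25. | 455(3455, 4556) | 4, 5, 55 |
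| 13. | 334(4, 33) | 3, 2334, 3345 | 26. | 3455(3, 4556) | 4, 5, 55 |

The types $5,46,55,456,555,4556$ lie on the equator, which separates the upper half of the graph from the lower half. In each move above, $v$ and at least one of $u,u'$ lie strictly in the upper half. So these moves do not affect the admissibility of their mirror images, which we perform next.

Twelve vertices remain: $1,3,4,6,7,9$ and the six on the equator. We finish with the following moves.

| | move | other neighbors | | move | other neighbors |
|---|---|---|---|---|---|
| 27. | 456(5, 46) | 4, 6, 4556 | 31. | 4556(4, 7) | 3, 5, 6 |
| 28. | 55(555, 4556) | 3, 5, 7 | 32. | 3(1, 7) | 4, 5 |
| 29. | 46(4, 6) | 5, 4556 | 33. | 6(4, 9) | 5, 7 |
| 30. | 555(3, 7) | 5, 4556 | | | |

What is left is the triangle $\{4,5,7\}$, whose vertices have the supports $\mathsf V,\mathsf E,\mathsf F$, suspended by $1$ and $9$. It unfolds to $\triangle(H_3\times A_1)$, and Lemma 4.1 applies. ∎

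This establishes (3.1) and completes the proof of Theorem 3.1.

## 5. Consequences for $\gamma$-vectors

The *$\gamma$-vector* of an $(n-1)$-dimensional simplicial sphere is defined by expanding its $h$-polynomial as $h(t)=\sum_i\gamma_it^i(1+t)^{n-2i}$. For flag spheres, Gal [12] conjectured that $\gamma$ is nonnegative. Nevo and Petersen [20] proposed the stronger statement that $\gamma$ is the $f$-vector of a flag complex.

**Theorem 5.1** (Aisbett and Volodin [2, 3]). *If $\triangle(A_1^n)\preceq\triangle$, then $\gamma(\triangle)$ is the $f$-vector of a flag complex. The link of each face of $\triangle$ is again an iterated edge subdivision of the boundary of a crosspolytope.*

Subdividing an edge $e$ adds $t\cdot\gamma(\operatorname{link}e)$ to the polynomial $\sum_i\gamma_it^i$; see [12]. By Theorem 5.1, the relations $\triangle(A_1^n)\preceq\triangle'\preceq\triangle$ therefore imply $\gamma(\triangle')\le\gamma(\triangle)$ componentwise. Theorem 2.4 now gives the following.

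**Corollary 5.2.** *Let $A$ and $I$ be as in Theorem 2.4. Then $\gamma(\triangle(A))$ is the $f$-vector of a flag complex, and*
$$0\le\gamma(\triangle(A/I))\le\gamma(\triangle(A)).$$

This answers the question on $\gamma$-nonnegativity in [4] when the ground field is algebraically closed.

Dually, an edge subdivision truncates a face of codimension two of a simple polytope. The polytopes obtained from a cube by such truncations are called *$2$-truncated cubes*. Induction on the rank in Theorem 3.1(1) gives the next statement.

**Corollary 5.3.** *The permutohedron of every finite Coxeter group is combinatorially equivalent to a $2$-truncated cube.*

Together with Theorem 5.1, this gives a common geometric explanation for the properties of the $\gamma$-vectors of Coxeter complexes that were verified type by type in [20, 22]. For Weyl groups, Corollary 5.3 follows directly from Theorems 1.4 and 2.4, with no case analysis.

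Finally, the path algebra of a Dynkin quiver is the quotient of its preprojective algebra by the reversed arrows, and its complex of rigid objects is the cluster complex [16]. So Theorem 2.4 extends the simply laced case of Gorsky's result [14] as follows.

**Corollary 5.4.** *In types $A$, $D$ and $E$, up to combinatorial equivalence, there is a sequence of truncations of faces of codimension two that starts at the cube, passes through the generalized associahedron and ends at the permutohedron.*

## 6. Concluding remarks

We have not proved Theorem 3.1(2) for $H_4$. By the results above, only two relations are missing:
$$\triangle(B_4)\preceq\triangle(H_4)\qquad\text{and}\qquad\triangle(I_2(5)\times A_2)\preceq\triangle(H_4).$$
A version of Section 2 that allows noncrystallographic fans might settle the second relation, and might also replace part of the computation in Section 4.

The condition on labels in Theorem 3.1(2) is sufficient but not necessary, since Remark 3.3 shows that $\triangle(D_n)\preceq\triangle(B_n)$. We leave open the problem of determining the relation $\preceq$ completely on finite Coxeter complexes.
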